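\documentclass[11pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}

\begin{document}

\title[Decimal expansions and the Elek--Monod theorem]{Decimal expansions and the topological full group\\ of a minimal Cantor {$\ZZ^2$}-system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Elek and Monod proved that a non-abelian free group can occur in the topological full group of a free minimal Cantor $\ZZ^2$-action. We give a shorter proof, using the decimal digits of an arithmetic progression with irrational step. Irrationality accounts both for the freeness of the action and for the presence of the free subgroup.
\end{abstract}
\maketitle

\section{Introduction}
Given an action of a group $G$ on a Cantor space, the homeomorphisms that agree near each point with some element of $G$ form the \emph{topological full group} of the action; see~\cite{GPS}. For minimal actions of $\ZZ$, this group is amenable by a theorem of Juschenko--Monod~\cite{JM}. The situation is different for $\ZZ^2$, as Elek and Monod showed in answer to a question of Grigorchuk--Medynets:

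\begin{theorem}[Elek--Monod~\cite{EM}]\label{main}
The group $\ZZ^2$ admits a free minimal action on a Cantor space such that the topological full group has a non-abelian free subgroup.
\end{theorem}

Their proof builds an edge-colouring of the square lattice in which every reduced word is placed by hand so as to recur with bounded gaps. Ma~\cite{Ma} showed that this can be done with zero entropy, and Sz\H{o}ke~\cite{Szoke} extended the theorem to all finitely generated groups that are not virtually cyclic.

\medskip
We replace the colouring by an equation. Write the numbers $\theta+n\alpha$ modulo~$1$ in decimal notation, one above the other. If $\alpha$ is irrational, then no two rows are equal and every finite word begins some row. Moving the decimal point produces another table of the same kind, so that there are two commuting shifts. All we need is to keep $\alpha$ in a compact set of irrational numbers.

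The free group is then read off the rows by means of involutions. This last step is not new: it goes back to van Douwen~\cite{vD} (see also~\cite[Proposition~3.7.1]{Cornulier}) and is used in~\cite{EM}, as is the passage to an arbitrary minimal subsystem.

\medskip
The final section expands on two points:

\medskip\noindent
\textbf{1.} The proof involves no enumeration of words and no recurrence estimate. Besides compactness, it relies on two facts: eventually periodic decimals are exactly the rational ones, and the multiples of an irrational number are dense modulo~$1$.

\smallskip\noindent
\textbf{2.} The system is a subshift, like the one in~\cite{EM}. Its topological full group contains that of a full shift over $\ZZ$, hence every finitely generated right-angled Artin group.

\section{Proof of the Theorem}
Let $D=\{0,\ldots,9\}$. For $x\in D^\ZZ$ and $m\in\ZZ$, consider the decimal number
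\[
[x]_m \;=\; 0.\,x(m)\,x(m+1)\,x(m+2)\ldots \;\in\RR/\ZZ,
\]
which depends continuously on $x$. Let $Y\subseteq D^\ZZ$ consist of the sequences in which, for all $k\geq 1$, any $k$ consecutive terms have their sum in $[k\sqrt2-1,\,k\sqrt2+1]$. This set is closed and shift-invariant, and it contains $m\mapsto\lfloor (m+1)\sqrt2\rfloor-\lfloor m\sqrt2\rfloor$. The digits of any $y\in Y$ have average $\sqrt2$, so they are not eventually periodic. Hence $[y]_0$ is irrational.

\medskip
A \emph{table} consists of a \emph{step} $y\in Y$ and of \emph{rows} $x_n\in D^\ZZ$, $n\in\ZZ$, such that
\begin{equation}\label{eq:table}
[x_{n+1}]_m=[x_n]_m+[y]_m \qquad\text{for all } m,n\in\ZZ.
\end{equation}
Tables exist. Indeed, take $y\in Y$ and let $x_n(m)$ be the first decimal of $n[y]_m$, that is, $\lfloor 10t\rfloor$ for its representative $t\in[0,1)$. Since $n[y]_{m+1}=10\,n[y]_m$, the next decimals of $n[y]_m$ are $x_n(m+1)$, $x_n(m+2)$, and so on. Thus $[x_n]_m=n[y]_m$, which gives~\eqref{eq:table}.

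The tables form a closed subset $\Sigma$ of $Y\times D^{\ZZ^2}$. The group $\ZZ^2$ acts on $\Sigma$ through two commuting homeomorphisms: $S$ shifts the step and all the rows one place to the left, and $T$ keeps the step and replaces each $x_n$ by $x_{n+1}$.

\begin{lemma}\label{lem}
The action on $\Sigma$ is free. Moreover, given any table and any digits $d_0,\ldots,d_k$, some row satisfies $x_n(i)=d_i$ for $0\leq i\leq k$.
\end{lemma}

\begin{proof}
The points $[x_n]_0=[x_0]_0+n[y]_0$ are pairwise distinct and dense in $\RR/\ZZ$, because $[y]_0$ is irrational. If $S^iT^j$ fixes the table, then $i=0$ since $y$ is not periodic, and then $j=0$ since the rows are distinct. By density, some $[x_n]_0$ lies strictly between $0.d_0\ldots d_k000\ldots$ and $0.d_0\ldots d_k999\ldots$, and this row has the required digits.
\end{proof}

Choose any minimal non-empty closed invariant subset $M\subseteq\Sigma$. The action on $M$ is free and minimal. If $M$ had an isolated point, its orbit would be open, hence all of $M$, and the infinite compact space $M$ would be discrete. Therefore $M$, being also metrizable and totally disconnected, is a Cantor space.

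\medskip
For $d\in D$, let $U_d\subseteq M$ be the clopen set of tables with $x_0(0)=d$ and $x_0(1)\neq d$. It is disjoint from $SU_d$, where $x_0(0)\neq d$. The topological full group of $M$ thus contains the involution $g_d$ equal to $S$ on $U_d$, to $S^{-1}$ on $SU_d$, and to the identity elsewhere.

Consider a product $w=g_{d_{k-1}}\cdots g_{d_0}$ with $k\geq1$ and with consecutive indices distinct. Pick a digit $d_k\neq d_{k-1}$. By Lemma~\ref{lem} and the $T$-invariance of $M$, there is a table $\tau\in M$ with $x_0(i)=d_i$ for $0\leq i\leq k$. Then $S^i\tau\in U_{d_i}$ for $0\leq i<k$, whence
\[
w\tau=S^k\tau\neq\tau .
\]
Every non-empty reduced word in $g_0g_1$, $g_2g_3$ and their inverses is such a product $w$. These two elements therefore generate a free group of rank two.\qed

\section{Comments}
As to the first point, recall how the argument of~\cite{EM} proceeds. One enumerates the elements of a free product, labels the integers so that each label recurs with bounded gaps, and copies each word periodically, with a separator, on the lines carrying its label. The resulting uniform bounds ensure that the words survive in the orbit closure of the colouring, hence in a minimal subsystem. The absence of periods must also be carried over from the colouring to that subsystem. These steps have no counterpart above: $\Sigma$ is defined by closed conditions, and Lemma~\ref{lem} obtains both properties directly at each of its points.

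The ingredients used instead are classical. The sequence exhibited in $Y$ is Sturmian in the sense of Morse--Hedlund~\cite{MH}; any non-empty subshift of $D^\ZZ$ without periodic points could serve as $Y$. The maps $T$ and $S$ are symbolic versions of the commuting maps $(\alpha,\theta)\mapsto(\alpha,\theta+\alpha)$ and $(\alpha,\theta)\mapsto(10\alpha,10\theta)$ of the torus. The idea of letting rows represent real numbers, with an arithmetic relation between consecutive rows that excludes periods, appears in Kari's aperiodic tilings~\cite{Kari}, where the relation is multiplicative. We are not aware of an earlier application of such tables to topological full groups.

\bigskip
Turning to the second point, writing the pair $(y(m),x_n(m))$ at the site $(m,n)$ identifies $M$ with a subshift of $(D\times D)^{\ZZ^2}$. Lemma~\ref{lem} also has the following consequence.

\begin{proposition}
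The topological full group of the full shift $(D^\ZZ,\sigma)$ embeds into that of the $\ZZ^2$-system $M$.
\end{proposition}

\begin{proof}
Let $\pi\colon M\to D^\ZZ$ send a table to its row $x_0$, so that $\pi S=\sigma\pi$. The image of $\pi$ is compact and shift-invariant, and it is dense by Lemma~\ref{lem}. Hence $\pi$ is onto.

An element $g$ of the topological full group of $\sigma$ has the form $gx=\sigma^{c_g(x)}x$ with $c_g\colon D^\ZZ\to\ZZ$ continuous. As the non-periodic points are dense, $c_g$ is unique, and so $c_{gh}(x)=c_g(hx)+c_h(x)$. Put $\tilde g\tau=S^{c_g(\pi\tau)}\tau$. Then $\pi\tilde g=g\pi$, and $g\mapsto\tilde g$ is a homomorphism into the topological full group of $M$. It is injective because $\pi$ is onto.
\end{proof}

Salo~\cite[Theorem~1]{Salo} proved that every finitely generated right-angled Artin group embeds into the topological full group of any two-sided full shift on at least two letters. All these groups therefore embed into the topological full group of $M$.

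\end{document}
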